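\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\gG}{\mathfrak G}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Bim}{\mathrm{Bim}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\vt}{\vartheta}

\title{\bf DEPTH 2 SUBFACTORS OF II$_1$ FACTORS\\ OF ARBITRARY INDEX}
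\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove the finite index hypothesis from the theorem of Nikshych and
Vainerman. Let $N\subset M$ be any depth 2 inclusion of II$_1$ factors or, more
generally, of von Neumann algebras with a faithful normal conditional
expectation. Then $M'\cap M_2$ is a measured quantum groupoid whose dual acts
minimally on $M_1$, with fixed point algebra $M$ and crossed product $M_2$. The
regularity and modular hypotheses of the Enock--Vallin theory turn out to be
automatic. For II$_1$ factors we describe all such inclusions, and all their
canonical commuting squares, by actions of rigid $C^*$-tensor categories on
$N'\cap M$. We deduce that the depth 2 subfactors of the hyperfinite II$_1$
factor with atomic relative commutant are classified by their quantum
groupoids, and show that this is false without atomicity.
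\end{abstract}

\section{Introduction}

Consider an inclusion $N\subset M$ of II$_1$ factors with Jones tower
$N\subset M\subset M_1\subset M_2\subset\cdots$. It has depth 2 if
$N'\cap M\subset N'\cap M_1\subset N'\cap M_2$ is a basic construction. When
the index is finite, Nikshych and Vainerman \cite{NV1} proved that $M'\cap M_2$
is then a weak $C^*$-Hopf algebra acting minimally on $M_1$, with fixed point
algebra $M$ and crossed product $M_2$. The irreducible case goes back to
Ocneanu, see \cite{S}, \cite{Lo}, \cite{D1}. For hyperfinite factors the weak
Hopf algebra determines the inclusion, by Popa's theorem \cite{P1}. The
corresponding existence theorem is due to David \cite{D2}.

Irreducible inclusions of infinite index were studied by Enock and Nest
\cite{EN} under a regularity hypothesis, and by Nill and Wiesbrock \cite{NW}
assuming only a conditional expectation. For reducible inclusions the most
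general result is that of Enock and Vallin \cite{EV}, completed by Enock
\cite{E1} and Lesieur \cite{L}. It gives a measured quantum groupoid under two
additional assumptions. The canonical operator valued weights must be
semifinite on the relative commutants, and $N'\cap M$ must have a weight
invariant under a certain modular group. As far as we know, the first of these
has always been a hypothesis in the reducible case, even for II$_1$ factors.

We prove the following, with no restriction on the index.
\begin{enumerate}
\item[(1)] Every depth 2 inclusion with a faithful normal conditional
expectation satisfies both assumptions. So the characterization of \cite{NV1}
holds for all inclusions of II$_1$ factors, once weak Hopf algebras are replaced
by measured quantum groupoids (Theorem~\ref{main}).
\item[(2)] The II$_1$ factors containing $N$ with depth 2 correspond to pairs
formed by a category $\cC$ of finite index $N$-bimodules and an ergodic action
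of $\cC$ on a von Neumann algebra with a compatible trace
(Theorem~\ref{reconstruction}). The canonical commuting square remembers exactly
the abstract category, the trace and the action, and all such data occur
(Theorems~\ref{range} and \ref{square}).
\item[(3)] A depth 2 subfactor of the hyperfinite II$_1$ factor is determined by
its quantum groupoid whenever $\cC$ is amenable. Amenability is automatic if
$N'\cap M$ is atomic, for instance finite dimensional
(Theorem~\ref{classification}). In general the quantum groupoid does not
determine the subfactor (Proposition~\ref{counter}).
\end{enumerate}

Section 2 collects the known results that we use.

In Section 3 we prove (1). The intertwiners provided by the depth 2 condition
give bounded operator valued weights from $M_1$ to $N$. A theorem of Haagerup
turns these into regularity, after which the Enock--Vallin construction applies.

Sections 4 and 5 pass from an inclusion to an action of a category and back. In
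finite dimensions this reflects the categorical description of weak Hopf
algebras, see \cite{O}. The algebra of Section 5 is of the kind introduced by
Longo and Rehren \cite{LR} and Popa \cite{P2}. Its construction follows the
realization of algebra objects by Jones and Penneys \cite{JP}, who treat
irreducible extremal subfactors; reducible inclusions of $C^*$-algebras are
treated in \cite{HHP}. What we add is the identification of the depth 2
inclusions. As an application, the intermediate subfactors of depth 2 inclusions
are exactly the quasi-regular ones. For finite index they are the subfactors of
finite depth \cite{NV2}.

Section 6 recovers the category and its action from the commuting square.

Section 7 contains the proof of (3). It uses the existence and uniqueness
theorems for amenable categories of Hayashi and Yamagami \cite{HY} and Tomatsu
\cite{T}. The irreducible case of (3) is due to Masuda and Tomatsu \cite{MT1}.
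Our amenability arguments are modelled on those of Ruan \cite{Ru} for discrete
Kac algebras and of Popa \cite{P2}, and the counterexample uses an idea of Jones
\cite{J}.

We claim nothing about inclusions without an expectation. We also do not decide
whether uniqueness in (3) fails for every non-amenable category that occurs.

\section{Preliminaries}

Von Neumann algebras have separable preduals, inner products are linear in the
second variable, and $\cR$ is the hyperfinite II$_1$ factor. For bimodules,
$H\prec K$ means that $H$ embeds in a multiple of $K$.

Let $E$ be a normal semifinite faithful (n.s.f.) operator valued weight from $M$
to $N$. Let $E_1$ from $M_1$ to $M$ and $E_2$ from $M_2$ to $M_1$ be its
successive duals. Put
\[
D=N'\cap M,\qquad A=N'\cap M_1,\qquad A_1=N'\cap M_2,\qquad B=M'\cap M_2,
\]
and $j(a)=J_Ma^*J_M$ for $a\in A$. Thus
\[
A=\End_{N\text{-}N}(L^2M),\quad A_1=\End_{N\text{-}M}(L^2M_1),\quad
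B=\End_{M\text{-}M}(L^2M_1).
\]
The inclusion has {\em depth 2} if the standard representation of $A$ extends to
an isomorphism of $A_1$ onto $J_AD'J_A$.

For measured quantum groupoids and their actions see \cite{L}, \cite{E2}. An
action in this theory is a coaction. In finite dimensions, an action of the dual
of $B$ is therefore a $B$-module algebra structure as in \cite{NV1}. An action
on $P$ is {\em minimal} (outer in \cite{E3}) if $P'\cap(P\rtimes\gG)$ is the
canonical copy of the basis.

\begin{theorem}[\cite{EV}, \cite{E1}, \cite{L}; see {\cite[\S\S2.5, 3]{E3}}]
\label{EV}
Let $N\subset M$ have depth 2, and suppose that
\begin{enumerate}
\item[(R)] $E_1|_A$ and $E_2|_B$ are semifinite,
\item[(M)] $D$ has an n.s.f.\ weight $\chi$ invariant under the modular group of
$E$.
\end{enumerate}
Then there is a canonical coproduct $\Gamma$ for which
\[
\gG(N\subset M)=(D,\,A,\,\id,\,j|_D,\,\Gamma,\,E_1|_A,\,j\circ E_1\circ j,\,\chi)
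\]
is a measured quantum groupoid. The inclusion $M\subset M_1$ satisfies the same
hypotheses, and $\gG(M\subset M_1)$ is the opposite of the dual of
$\gG(N\subset M)$. It acts minimally on $M$, with fixed point algebra $N$ and
crossed product $M_1$.
\end{theorem}

The duality is realized on $L^2(A,\chi\circ E_1)$ through the representation
$\pi$ of $A_1$ given by composition on $\Hom_{N\text{-}M}(L^2M,L^2M_1)$. There
$\pi(B)$ is the dual von Neumann algebra or its commutant, according to
conventions. Consequently the unitary induced by an isomorphism of two such
quantum groupoids (preserving all the listed data) carries one algebra $\pi(B)$
onto the other.

In the converse direction, $P\subset P\rtimes\gG$ has depth 2 for every action
\cite[13.9]{E2}.

\begin{theorem}[Haagerup {\cite[Theorem 6.6]{H}}]
\label{Haag}
Suppose that there is a separating family of bounded normal operator valued
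weights from $P$ to $N$. Then every n.s.f.\ operator valued weight from $P$ to
$N$ is semifinite on $N'\cap P$.
\end{theorem}

By a {\em category} we mean a rigid $C^*$-tensor category \cite{NT} with simple
unit $1$ and a countable set $\Irr$ of representatives of the simple objects. We
write $d$ for the intrinsic dimension and $N_{\al\be}^\ga$ for the fusion
coefficients. A {\em character} is a function $\delta:\Irr\to(0,\infty)$ with
$\delta(\ga)=\delta(\al)\delta(\be)$ whenever $N_{\al\be}^\ga\ne0$. A category
is {\em amenable} if there is a sequence of finitely supported unit vectors
$c\ge0$ in $\ell^2(\Irr)$ along which
\begin{equation}\label{amen}
\sum\nolimits_{\be,\ga}N_{\al\be}^\ga\,c_\be c_\ga\to d(\al)
\qquad(\al\in\Irr).
\end{equation}
This is equivalent to the F{\o}lner condition, see \cite{HI} and
\cite[\S2.7]{NT}.

Let $K$ be a right Hilbert module over a tracial algebra $(P,\tau)$, and let
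$K^\circ$ be its space of right bounded vectors. For $f\in K^\circ$ we write
$L_f$ for the map $g\mapsto f\otimes g$ from any left $P$-module $K'$ to
$K\otimes_PK'$, and we put $\la f,g\ra_P=L_f^*L_g\in P$. A {\em basis} is a
countable family $(f_k)$ in $K^\circ$ with $\sum L_{f_k}L_{f_k}^*=1$.

For a II$_1$ factor $N$, let $\Bim(N)$ consist of the $N$-bimodules $H$ whose
left and right dimensions $d_l(H)$, $d_r(H)$ are finite. Left and right bounded
vectors of $H$ coincide, and $(H\otimes_NK)^\circ$ is the algebraic tensor
product of $H^\circ$ and $K^\circ$ over $N$. Throughout, $(\xi_i)$ is a finite
right basis and $(\eta_s)$ a finite left basis:
\[
\xi=\sum\xi_i\la\xi_i,\xi\ra_N=\sum{}_N\la\xi,\eta_s\ra\eta_s,\qquad
\sum\|\xi_i\|^2=d_r(H),\quad\sum\|\eta_s\|^2=d_l(H).
\]
The central vectors $r_H(1)=\sum\bar\eta_s\otimes\eta_s$ and
$\bar r_H(1)=\sum\xi_i\otimes\bar\xi_i$ define a solution of the conjugate
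equations. It satisfies $\bar r_H=r_{\bar H}$, $\|r_H\|^2=d_l(H)$ and
\[
r_H^*(\bar\xi\otimes\eta)=\la\xi,\eta\ra_N,\qquad
\bar r_H^*(\xi\otimes\bar\eta)={}_N\la\xi,\eta\ra .
\]
For irreducible $\al$ we have $d(\al)^2=d_l(\al)d_r(\al)$, so we can write
$d_r=\delta_Nd$ and $d_l=\delta_N^{-1}d$ on irreducible bimodules.

\begin{lemma}\label{schur}
\begin{enumerate}
\item[(i)] $\delta_N$ is a character.
\item[(ii)] Let $\al,\be$ be irreducible, and let $\ell(\xi,\eta)$ be linear in
$\xi\in\al^\circ$ and antilinear in $\eta\in\be^\circ$. Suppose that for
$n,n'\in N$
\[
\ell(n\xi n',\eta)=\ell(\xi,n^*\eta n'^*),\qquad
|\ell(n\xi,\eta)|\le C_{\xi,\eta}\|n\|_2 .
\]
Then $\ell=0$ if $\al\not\cong\be$, and $\ell(\xi,\eta)$ is a multiple of
$\la\eta,\xi\ra$ if $\al=\be$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The numbers $p_\ga=N_{\al\be}^\ga d(\ga)/(d(\al)d(\be))$ sum to $1$. Since
$d_r$ and $d_l$ are multiplicative,
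$\sum p_\ga\delta_N(\ga)^{\pm1}=(\delta_N(\al)\delta_N(\be))^{\pm1}$. This is a
case of equality in the Cauchy--Schwarz inequality.

(ii) Regard $\ell$ as a functional on $(\al\otimes\bar\be)^\circ$. Expansion in
a left basis shows that it is bounded. It is therefore given by a central vector
of $\al\otimes\bar\be$, which is $0$ or a multiple of $\bar r_\al(1)$.
\end{proof}

\section{Automatic regularity and the action on $M_1$}

In this section $E:M\to N$ is a faithful normal conditional expectation between
arbitrary von Neumann algebras, with Jones projection $e\in A$. Fix a faithful
normal state $\varphi=\varphi\circ E$ on $M$.

Since $E_1(e)=1$, the formula $V\Lambda_\varphi(x)=\Lambda_{\varphi\circ E_1}(ex)$
defines an $N$-$M$-bimodular isometry $V:L^2M\to L^2M_1$. The image of $MeM$ is
total in $L^2M_1$ (see \cite[\S2]{ILP}), and $eMeM=eM$. Hence $VV^*=e$. In
particular $N\subset M$ is isomorphic to $eM_1e\subset eM_2e$.

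\begin{lemma}\label{bimodule}
If $N\subset M$ has depth 2, then
\begin{equation}\label{D2}
L^2M_1\prec L^2M\quad\text{as $N$-$M$-bimodules.}
\end{equation}
\end{lemma}
\begin{proof}
As $eL^2M_1\cong L^2M$, we must show that $e$ has central support $1$ in $A_1$.
Identify $A_1$ with $J_AD'J_A$. Its central projections are the $J_AzJ_A$, with
$z$ a central projection of $D$. If $eJ_AzJ_A=0$, then $eAz=0$. So
$E(z)e=eze=0$, and $z=0$.
\end{proof}

\begin{proposition}\label{regular}
Condition \eqref{D2} implies {\rm(R)}, and {\rm(M)} holds with
$\chi=\varphi|_D$.
\end{proposition}
\begin{proof}
Let $S:L^2M\to L^2M_1$ be bounded and $N$-$M$-bimodular. For $x\in M_1$ the
operator $S^*xS$ commutes with the right action of $M$, so it lies in $M$. Hence
\[
x\mapsto E(S^*xS)
\]
is a bounded normal operator valued weight from $M_1$ to $N$. By \eqref{D2} the
ranges of the maps $S$ are total, so these weights form a separating family.
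By Theorem~\ref{Haag}, $E\circ E_1$ is semifinite on $A$.

Take $a\in A$ with $E(E_1(a^*a))$ bounded. The element $E_1(a^*a)$ is invariant
under conjugation by the unitaries of $N$, so it belongs to the extended
positive part of $D$. It has no infinite part, because $E$ is faithful. Its
spectral projections $q_n\in D$ for $[0,n]$ thus increase to $1$, and
$E_1(q_na^*aq_n)\le n$. Since $aq_n\to a$, the weight $E_1|_A$ is semifinite.

The defining formula for the dual weight \cite[10.7]{EN} gives $E_2(VV^*)=ee^*$.
Thus $eE_2(1)e=E_2(e)=e$. Now $E_2(1)$ lies in the extended positive part of
$Z(M_1)$, and $e$ has central support $1$ in $M_1$. So $E_2(1)=1$, and $E_2|_B$
is bounded.

Finally, the modular group of $E$ is the restriction of $\sigma^\varphi$ to $D$,
and it preserves $\varphi|_D$.
\end{proof}

\begin{theorem}\label{main}
Let $N\subset M$ be an inclusion of von Neumann algebras with a faithful normal
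conditional expectation, for example any inclusion of II$_1$ factors. The
following are equivalent.
\begin{enumerate}
\item[(i)] $N\subset M$ has depth 2.
\item[(ii)] A measured quantum groupoid $\gG$ acts minimally on $M_1$ with fixed
point algebra $M$, and $(M_1\subset M_2)\cong(M_1\subset M_1\rtimes\gG)$.
\end{enumerate}
In this case $B=M'\cap M_2$ is a measured quantum groupoid, and one can take for
$\gG$ the opposite of its dual. Moreover $B$ itself acts minimally on $M$, with
fixed point algebra $N$ and crossed product $M_1$.
\end{theorem}
\begin{proof}
Assume (i). By Lemma~\ref{bimodule} and Proposition~\ref{regular},
Theorem~\ref{EV} applies to $N\subset M$, and therefore also to $M\subset M_1$.
This gives (ii) and the last assertions.

Assume (ii). Then $M_1\subset M_2$ has depth 2. Reduction by the projection
$e\in M_1$, of central support $1$, does not change its tower of relative
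commutants. The reduced inclusion is $N\subset M$.
\end{proof}

From now on $N$ is a II$_1$ factor, $M$ has a faithful normal tracial state
$\tau=\tau\circ E$, and $\chi=\tau|_D$. Then $\Tr=\tau\circ E_1$ is a trace on
the factor $M_1$, and $L^2M_1=L^2M\otimes_NL^2M$. Put $\Tr'=\Tr\circ j$ on $A$.
For a projection $p\in A$, the numbers $\Tr(p)$ and $\Tr'(p)$ are the right and
left dimensions of $pL^2M$ over $N$. The $N$-central vectors of $L^2M_1$ form
the subspace $L^2(A,\Tr)$, and $\pi$ is the restriction of $A_1$ to it.

\begin{proposition}\label{criterion}
In this setting, $N\subset M$ has depth 2 if and only if \eqref{D2} holds.
\end{proposition}
\begin{proof}
Assume \eqref{D2}. By Proposition~\ref{regular}, $L^2(A,\Tr)$ is the standard
form of $A$. Since $E_1(a^*b)\in D$ for $a,b\in A\cap\mathfrak N_{E_1}$, the map
$a\otimes x\mapsto ax$ is an isometry $L^2A\otimes_DL^2M\to L^2M_1$. It is onto,
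because every intertwiner $S$ as above has the form $Sx=(S1)x$ with $S1$
central. In this picture $b\in A_1$ acts as $\pi(b)\otimes1$, and $\pi(b)$
commutes with the right action of $D$. Conversely $y\otimes1$ is
$N$-$M$-bimodular for every $y\in J_AD'J_A$. So $\pi$ is an isomorphism onto
$J_AD'J_A$.
\end{proof}

\section{Action of a tensor category on $N'\cap M$}

An {\em action} of a category $\cC$ on a tracial algebra $(D,\tau)$ will mean a
contravariant unitary tensor functor $G$ to Hilbert $D$-bimodules. So a morphism
$T:H\to K$ gives $G(T):G(K)\to G(H)$, linearly in $T$ and with $G(T^*)=G(T)^*$.
We have $G(1)=L^2D$, and there are natural, associative and unital bimodule
unitaries
\[
G(H)\otimes_DG(K)\to G(H\otimes K),\qquad f\otimes g\mapsto f\cdot g .
\]

Let $(r,\bar r)$ solve the conjugate equations for $H$. Put
$w=G(\bar r)^*1\in G(H)\otimes_DG(\bar H)$, and define
$f^\sharp=L_f^*w\in G(\bar H)^\circ$ for $f\in G(H)^\circ$. If $(f_k)$ is a basis
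of $G(H)$, then
\begin{equation}\label{sharp}
w=\sum f_k\cdot f_k^\sharp,\qquad G(r)(f^\sharp\cdot g)=\la f,g\ra_D .
\end{equation}
The second identity comes from applying $L_f^*$ to the conjugate equation
$(1\otimes G(r))(w\cdot g)=g$. It characterizes $f^\sharp$, since the other
conjugate equation reads $u=\sum G(r)(u\cdot f_k)f_k^\sharp$ for
$u\in G(\bar H)^\circ$.

\begin{definition}\label{system}
A {\em system} $(\cC,\delta,D,\tau,G)$ consists of an action $G$ of $\cC$ on
$(D,\tau)$ and a character $\delta$ such that, for standard solutions,
\[
\|f^\sharp\|^2=\delta(\al)\|f\|^2\qquad(\al\in\Irr,\ f\in G(\al)^\circ).
\]
It is {\em ergodic} if the scalars are the only $y\in D$ with $yf=fy$ for all
$H$ and all $f\in G(H)$.

An {\em equivalence} of systems consists of a unitary monoidal equivalence $\Phi$
preserving the characters, a trace preserving isomorphism $D\cong\tilde D$, and
natural monoidal bimodule unitaries $U_H:G(H)\to\tilde G(\Phi H)$.
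\end{definition}

When $\cC\subset\Bim(N)$ and $\delta=\delta_N$, we always define $\sharp$ by
$(r_H,\bar r_H)$. For irreducible $\al$, $\bar r_\al$ is $\delta_N(\al)^{1/2}$
times a standard solution. The condition on the norms then becomes
\begin{equation}\label{norm}
\|f^\sharp\|^2=\frac{d_r(\al)}{d_l(\al)}\,\|f\|^2 .
\end{equation}

Return to $N\subset M$. For $H\in\Bim(N)$ set
\[
G(H)=\Hom_{N\text{-}N}(H,L^2M),\quad
\la f,g\ra=\sum\la f(\eta_s),g(\eta_s)\ra,\quad G(T)f=f\circ T .
\]
The inner product is the left trace of $f^*g\in\End(H)$, so $G(T^*)=G(T)^*$. The
algebra $A$ acts on $G(H)$ by composition. Its subalgebras $D$ and $j(D)$ make
$G(H)$ a $D$-bimodule, and $G(1)=L^2D$.

The element $\sum f(\eta_s)^*g(\eta_s)$ of $L^1M$ commutes with $N$. It follows
that $f$ is right bounded exactly when $f(H^\circ)\subset M$, and that
$\la f,g\ra_D=\sum f(\eta_s)^*g(\eta_s)$. Every bimodular map $H^\circ\to M$
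arises in this way, by expansion in the basis $(\eta_s)$. Define
\[
(f\cdot g)(\xi\otimes\eta)=f(\xi)g(\eta),\qquad f^\sharp(\bar\xi)=f(\xi)^* .
\]
Using product bases we get
$\la f\cdot g,f'\cdot g'\ra_D=\la g,\la f,f'\ra_Dg'\ra_D$. So the product is an
isometry $G(H)\otimes_DG(K)\to G(H\otimes K)$, though in general it is not onto.

Say that $H$ {\em splits} in $M$ if $\bar H\otimes_NL^2M\prec L^2M$ as
$N$-$M$-bimodules.

\begin{lemma}\label{split}
If $H$ splits, then every basis $(f_k)$ of $G(H)$ satisfies
\begin{equation}\label{unitary}
\sum\nolimits_kf_k(\xi)f_k(\eta)^*={}_N\la\xi,\eta\ra\qquad(\xi,\eta\in H^\circ).
\end{equation}
Conversely, if a family in $G(H)^\circ$ satisfies \eqref{unitary}, then it is a
basis and $H$ splits.
\end{lemma}
\begin{proof}
For $f\in G(H)^\circ$ put $S_fx=\sum\bar\eta_s\otimes f(\eta_s)x$. This is an
$N$-$M$-bimodular map $L^2M\to\bar H\otimes_NL^2M$, with
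\[
L_{\bar\xi}^*S_f=f(\xi),\qquad S_f^*S_g=\la f,g\ra_D .
\]
Every bimodular map $S$ is of this form: take $f(\xi)=L_{\bar\xi}^*S\in M$.

If $(f_k)$ is a basis, its Gram matrix is a projection, hence so is
$p=\sum S_{f_k}S_{f_k}^*$. We have $S_g^*pS_g=S_g^*S_g$ for all $g$, so $p$
projects onto the closed span of the ranges of all the $S_g$. Thus $H$ splits if
and only if $p=1$.

For any family, \eqref{unitary} is equivalent to $\sum S_{f_k}S_{f_k}^*=1$. This
implies $\la g,g\ra_D=\sum\la g,f_k\ra_D\la f_k,g\ra_D$, so the family is a
basis.
\end{proof}

\begin{theorem}\label{forward}
Let $N\subset M$ have depth 2, and let $\cC$ consist of all $H\in\Bim(N)$ with
$H\prec L^2M$. Then $\cC$ is a category, $L^2M$ is a direct sum of objects of
$\cC$, and these all split. Moreover $(\cC,\delta_N,D,\tau,G)$ is a system, and
it is ergodic if and only if $M$ is a factor.
\end{theorem}
\begin{proof}
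The traces $\Tr$ and $\Tr'$ are semifinite on $A$. So every nonzero projection
of $A$ dominates a nonzero projection on which both are finite. Hence $L^2M$ is
a direct sum of objects of $\cC$. As $L^2M$ is self-conjugate, $\cC$ is closed
under conjugation.

Every $H\in\cC$ splits, by \eqref{D2}. Conversely a split $H$ lies in $\cC$,
since $\bar H\subset\bar H\otimes_NL^2M\prec L^2M$. Let $H,K\in\cC$, and take
bases $(f_k)$ of $G(H)$ and $(g_m)$ of $G(K)$. Two applications of
\eqref{unitary} show that $(f_k\cdot g_m)$ satisfies \eqref{unitary} for
$H\otimes K$. Therefore $H\otimes K\in\cC$, and the product map is onto.

The element $f^\sharp$ satisfies the second identity of \eqref{sharp}, so the two
definitions of $\sharp$ agree. For irreducible $\al$, an element $f\in G(\al)$
is a multiple of an isometry. If $t$ is its operator norm, then
$\|f\|^2=d_l(\al)t^2$ and $\|f^\sharp\|^2=d_r(\al)t^2$. This is \eqref{norm}.

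The elements $f(\xi)$ span a $*$-subalgebra of $M$ which is dense in $L^2M$,
hence weakly dense in $M$. Since $Z(M)\subset D$, the last assertion follows.
\end{proof}

\section{Reconstruction of the inclusion}

\begin{theorem}\label{reconstruction}
Let $\cC\subset\Bim(N)$ be a full subcategory and $(\cC,\delta_N,D,\tau,G)$ a
system. There is a depth 2 inclusion of $N$ in a tracial algebra $M$ having this
system. It is unique up to a trace preserving isomorphism fixing $N$.
\end{theorem}
\begin{proof}
Let $\cM$ be spanned by symbols $[\xi,f]$, bilinear in $\xi\in H^\circ$ and
$f\in G(H)^\circ$ for $H\in\cC$, subject to $[T\xi,f]=[\xi,G(T)f]$. By
semisimplicity $\cM=\bigoplus_{\al\in\Irr}\al^\circ\odot G(\al)^\circ$. Put
\[
[\xi,f][\eta,g]=[\xi\otimes\eta,f\cdot g],\qquad[\xi,f]^*=[\bar\xi,f^\sharp].
\]
The product is well defined and associative because $G$ is a tensor functor.
The identities $(\bar T\otimes1)r_H=(1\otimes T^*)r_K$ and
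$r_{H\otimes K}=(1\otimes r_H\otimes1)r_K$, together with \eqref{sharp}, give
\[
(G(T)f)^\sharp=G(\bar T)f^\sharp,\qquad
(f\cdot g)^\sharp=g^\sharp\cdot f^\sharp .
\]
From $\bar r_{\bar H}=r_H$ we get
$\la f^{\sharp\sharp},g\ra_D=G(r_H)(f^\sharp\cdot g)=\la f,g\ra_D$, so
$f^{\sharp\sharp}=f$. Thus $\cM$ is a $*$-algebra, and its summand for $\al=1$ is
$N\odot D$.

Let $E_0$ be the projection onto this summand. Take $\xi\in\al^\circ$ and
$\eta\in\be^\circ$ with $\al,\be\in\Irr$. The unit occurs in $\bar\al\otimes\be$
only if $\al=\be$, and then through the isometry $d_l(\al)^{-1/2}r_\al$. Hence
\begin{equation}\label{orth}
E_0([\xi,f]^*[\eta,g])=
\begin{cases}d_l(\al)^{-1}\la\xi,\eta\ra_N\otimes\la f,g\ra_D&\text{if }\al=\be,\\
0&\text{otherwise.}\end{cases}
\end{equation}
So $\tau=(\tau\otimes\tau)\circ E_0$ is positive and faithful. Comparing
\eqref{orth} for $\al$ and $\bar\al$ by means of \eqref{norm} shows that it is a
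trace.

In the GNS representation the $C^*$-algebras $N$ and $D$ act by bounded
operators. So does every $[\xi,f]=\sum{}_N\la\xi,\eta_s\ra[\eta_s,f]$, because
\[
\sum[\eta_s,f]^*[\eta_s,f]=[r_H(1),f^\sharp\cdot f]=\la f,f\ra_D .
\]
Let $M$ be the tracial von Neumann algebra generated by $\cM$. By \eqref{orth},
$L^2M\cong\bigoplus\al\otimes G(\al)$, with $N$ acting on the first factors.
Therefore $N'\cap M=D$. The map $f\mapsto[\,\cdot\,,f]$ identifies $G(H)$
unitarily with $\Hom_{N\text{-}N}(H,L^2M)$, and it respects products.

By \eqref{sharp} we have, with convergence in $L^2M$,
\[
\sum[\xi,f_k][\eta,f_k]^*=[\xi\otimes\bar\eta,G(\bar r_H^*)1]
={}_N\la\xi,\eta\ra .
\]
For $\xi=\eta$ the partial sums increase, so the convergence is also strong.
By Lemma~\ref{split} all objects of $\cC$ split. Hence \eqref{D2} holds, and
$N\subset M$ has depth 2 by Proposition~\ref{criterion}.

If the system comes from an inclusion $N\subset\tilde M$, then
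$[\xi,f]\mapsto f(\xi)$ is a $*$-homomorphism from $\cM$ onto a weakly dense
subalgebra of $\tilde M$. It preserves the traces, so it extends to an
isomorphism $M\to\tilde M$.
\end{proof}

\begin{theorem}\label{range}
Every ergodic system is equivalent to the system of a depth 2 inclusion
$N\subset M$ of II$_1$ factors. If its category is amenable, one can take
$N\cong\cR$.
\end{theorem}
\begin{proof}
Every category $\cC$ has a fully faithful unitary tensor functor to $\Bim(N_0)$
with $N_0=L(\mathbb F_\infty)$ \cite{BHP}. If $\cC$ is amenable, it has one with
$N_0=\cR$ \cite{HY}. It remains to adjust the character.

A trace scaling flow on $\cR\otimes B(\ell^2)$ gives invertible $\cR$-bimodules
$K_t$, $t>0$, with $d_r(K_t)=t$ and associative unitaries
$K_s\otimes K_t\to K_{st}$. The function $\kappa=\delta/\delta_{N_0}$ is a
character. So $\al\mapsto\al\otimes_{\mathbb C}K_{\kappa(\al)}$ extends to a fully
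faithful unitary tensor functor to $\Bim(N)$, where $N=N_0\otimes\cR$. Now
$\delta_N=\delta$, and Theorems~\ref{reconstruction} and \ref{forward} apply.
\end{proof}

\begin{example}\label{diagonal}
Every full subcategory $\cC\subset\Bim(N)$ comes from a depth 2 inclusion of
factors. Choose nonzero projections $p_\al\in\cR$ with
$\sum d_r(\al)\tau(p_\al)=1$, and let $Q=N\otimes\cR$. The $N$-$Q$-bimodule
\[
X=\bigoplus\nolimits_{\al\in\Irr}\al\otimes_{\mathbb C}p_\al L^2\cR
\]
has right dimension $1$. So it is $L^2Q$ for some unital embedding
$N\subset Q$. The $N$-bimodule $L^2Q=X\otimes_Q\bar X$ is a sum of copies of the
$\al\otimes\bar\be$, all of which occur. Clearly $H\otimes_NX\prec X$ for
$H\in\cC$. By Proposition~\ref{criterion}, $N\subset Q$ has depth 2.
\end{example}

\begin{corollary}
Let $N\subset P$ be II$_1$ factors. There is a II$_1$ factor $M\supset P$ with
$N\subset M$ of depth 2 if and only if $N\subset P$ is quasi-regular, that is,
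$L^2P$ is a direct sum of objects of $\Bim(N)$.
\end{corollary}
\begin{proof}
Necessity follows from Theorem~\ref{forward}. Conversely, let $\cC$ be generated
by the summands of $L^2P$, and take $Q$ as in Example~\ref{diagonal}. Put
\[
M=P*_NQ*_N(N\otimes\cR),
\]
where $N$ lies in the last algebra as $N\otimes1$. Then $L^2M$ is a sum of
objects of $\cC$. They split in $Q$, hence in $M$, so \eqref{D2} holds. The
$\cR$-bimodule $L^2M\ominus L^2(N\otimes\cR)$ is a multiple of the coarse one.
Thus $\cR'\cap M=N$, and $M$ is a factor.
\end{proof}

\section{The canonical commuting square}

Let $N\subset M$ be a depth 2 inclusion of II$_1$ factors. Its {\em canonical
square} is
\[
\begin{array}{ccc}A&\subset&A_1\\ \cup&&\cup\\ j(D)&\subset&B.\end{array}
\]
An {\em isomorphism} of two such squares is an isomorphism $\theta:A\to\tilde A$
with the following properties. It maps $D$ onto $\tilde D$, it commutes with $j$
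on $D$, and it preserves $\tau|_D$, $\Tr$ and $\Tr'$. Moreover the induced
unitary $L^2A\to L^2\tilde A$ carries $\pi(B)$ onto $\pi(\tilde B)$. This unitary
automatically carries $\pi(A_1)$ onto $\pi(\tilde A_1)$. As recalled after
Theorem~\ref{EV}, an isomorphism of the quantum groupoids $\gG(N\subset M)$ is an
isomorphism of squares.

By Theorem~\ref{forward},
\begin{equation}\label{blocks}
A=\bigoplus_{\al\in\Irr}B(G(\al)),\qquad\Tr=\sum d_r(\al)\Tr_\al,\qquad
\Tr'=\sum d_l(\al)\Tr_\al,
\end{equation}
where $\Tr_\al$ is the usual operator trace on $G(\al)$. For $f,g\in G(H)^\circ$
and $\zeta\in L^2A$ put
\[
\lambda_{f,g}(\zeta)=\sum f(\xi_i)\,\zeta\,g(\xi_i)^*\in L^2A,\qquad
\vt(f,g)=\lambda_{f,g}(e)=f\circ g^*\in A .
\]
For irreducible $H$, the element $\vt(f,g)$ is the rank one operator
$d_l(H)^{-1}\la g,\cdot\,\ra f$ on $G(H)$. Decomposing a general $H$ gives the
first formula below, and product bases give the second:
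\begin{equation}\label{conv}
\Tr'(a\vt(f,g))=\la g,af\ra\quad(a\in A),\qquad
\lambda_{f,g}(\vt(f',g'))=\vt(f\cdot f',g\cdot g').
\end{equation}
The first part of the next lemma is a compression argument of the kind used for
tube algebras in \cite{PSV}.

\begin{lemma}\label{B}
\begin{enumerate}
\item[(i)] $\pi(B)$ is the commutant of the operators $\lambda_{f,g}$.
\item[(ii)] For $f,g\in G(H)^\circ$ there is a unique $b_{f,g}\in B$ taking the
vector $e$ to $\vt(f,g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The projection $p$ of $L^2M_1$ onto $L^2A$ lies in $B'$, so
$\pi(B)=(pB'p)'$. The algebra $B'$ is the weakly closed span of the maps
$\zeta\mapsto f(\xi)\zeta g(\eta)^*$, with $f\in G(\al)^\circ$ and
$g\in G(\be)^\circ$. For $\zeta,\zeta'\in L^2A$, apply Lemma~\ref{schur}(ii) to
$\ell(\xi,\eta)=\la\zeta',f(\xi)\zeta g(\eta)^*\ra$. This is allowed since
$\|n\zeta'\|=\|n\|_2\|\zeta'\|$ for $n\in N$. The compression of the map is
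therefore $0$ if $\al\neq\be$, and $d_r(\al)^{-1}\la\eta,\xi\ra\lambda_{f,g}$ if
$\al=\be$.

(ii) Let $\mu:L^2M\otimes_NH\to L^2M$ be given by $x\otimes\xi\mapsto xf(\xi)$.
It is bounded, by expansion in a left basis. The operator
$(\mu\otimes1)(1\otimes S_{g^\sharp})$ is $M$-bimodular and sends $1\otimes1$ to
$\sum f(\xi_i)\otimes g(\xi_i)^*$. It is unique because $MeM$ is total.
\end{proof}

\begin{theorem}\label{square}
Two depth 2 inclusions of II$_1$ factors have isomorphic canonical squares if
and only if their systems are equivalent. Thus the isomorphism classes of these
squares are in bijection with the equivalence classes of ergodic systems.
\end{theorem}
\begin{proof}
Formulas \eqref{blocks} and \eqref{conv} and Lemma~\ref{B}(i) express the square
in terms of the system. Conversely, let $\theta$ be an isomorphism of squares.

We first arrange that $\theta(e)=\tilde e$. Since $\theta$ preserves $\tau|_D$
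and $\Tr$, it preserves $E_1|_A$. So the projection $p=\theta^{-1}(\tilde e)$
satisfies
\[
E_1(p)=1,\qquad\Tr'(p)=1,\qquad yp=j(y)p\quad(y\in D).
\]
As $\Tr(p)=\Tr(e)$, there is $u\in M_1$ with $u^*u=e$ and $uu^*=p$. The vector
$v=u(1)\in L^2M$ satisfies $vv^*=E_1(p)=1$. Hence $v$ is a unitary of $M$, and
$pL^2M=vL^2N$. This is a left $N$-module, so $v^*Nv\subset N$. The index
$[N:v^*Nv]$ equals $\Tr'(p)=1$, so $v$ normalizes $N$. By the third relation,
$v$ commutes with $D$.

Conjugation by right multiplication by $v^*$ is therefore an automorphism of
$M_1$. It fixes $M$ and $j(D)$ pointwise, sends $p$ to $e$, and preserves $\Tr$
and $\Tr'$. It is thus an automorphism of the square. Composing $\theta$ with
its inverse, we get $\theta(e)=\tilde e$.

By \eqref{blocks}, $\theta$ is implemented by a bijection $\al\mapsto\tilde\al$
and unitaries $U_\al:G(\al)\to\tilde G(\tilde\al)$. The bijection preserves $d_r$
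and $d_l$, hence the character, and the unitaries are bimodular. Since
$\theta(e)=\tilde e$, the unit goes to the unit, and we may take $U_1$ to be
induced by $\theta|_D$. For $f,g\in G(\al)^\circ$ we have
$\theta(\vt(f,g))=\vt(Uf,Ug)$.

Let also $f',g'\in G(\be)^\circ$. The element of $\tilde B$ corresponding to
$b_{f',g'}$ takes $\tilde e$ to $\vt(Uf',Ug')$, so it is $b_{Uf',Ug'}$. By
bimodularity,
\[
b_{f',g'}(\vt(f,g))=\lambda_{f,g}(\vt(f',g'))=\vt(f\cdot f',g\cdot g').
\]
It follows that $\theta(\vt(f\cdot f',g\cdot g'))=\vt(Uf\cdot Uf',Ug\cdot Ug')$.
By \eqref{conv} this means that
\[
U_\al\otimes_DU_\be:G(\al\otimes\be)\to\tilde G(\tilde\al\otimes\tilde\be)
\]
intertwines each $a\in A$ with $\theta(a)$.

The functor $G$ is a contravariant equivalence from $\cC$ to the normal
$A$-modules of finite length, and likewise for $\tilde G$. So
$\al\mapsto\tilde\al$ extends to a unitary equivalence $\Phi$, and the $U_\al$
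extend to natural unitaries $U_H:G(H)\to\tilde G(\Phi H)$ intertwining $a$ with
$\theta(a)$. By the previous paragraph and naturality, there are unique unitaries
$u_{H,K}:\Phi H\otimes\Phi K\to\Phi(H\otimes K)$ with
\[
U_H\otimes_DU_K=\tilde G(u_{H,K})\,U_{H\otimes K}.
\]
They are natural, associative and unital, since $\tilde G$ is faithful and both
$G$ and $\tilde G$ are tensor functors. This is an equivalence of systems.

The last assertion now follows from Theorem~\ref{range}.
\end{proof}

\section{Subfactors of the hyperfinite II$_1$ factor}

We keep the setting of Section 6. Let $z_\be$, $\be\in\Irr$, be the minimal
projections of $Z(A)=\ell^\infty(\Irr)$. Then $z_1$ is the Jones projection of
$P=N\vee D\cong N\otimes D$. For $H\in\cC$ and $x\in Z(A)$ put
\[
\Theta_H(x)=\sum\nolimits_{i,k}f_k(\xi_i)\,x\,f_k(\xi_i)^* .
\]
By \eqref{unitary}, $\Theta_H(1)=d_r(H)$. The sum does not depend on the bases,
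because $x$ commutes with $N$ and $D$. In particular it is additive in $H$.
Formula \eqref{orth} gives $\Theta_\be(z_1)=d_l(\be)^{-1}z_\be$, and product
bases give $\Theta_\al(\Theta_\be(z_1))=\Theta_{\al\otimes\be}(z_1)$. Since
$\delta=\delta_N$ is a character, we obtain
\begin{equation}\label{theta}
\Theta_\al(z_\be)=\delta(\al)\sum\nolimits_\ga
N_{\al\be}^\ga\,\frac{d(\be)}{d(\ga)}\,z_\ga .
\end{equation}
We use freely Connes' theorem that an injective II$_1$ factor is hyperfinite
\cite{C}.

\begin{proposition}\label{hyperfinite}
If $N$ and $D$ are injective and $\cC$ is amenable, then $M$ is hyperfinite.
\end{proposition}
\begin{proof}
Let $\Tr_P$ be the canonical trace on the basic construction $\la M,z_1\ra$.
From $z_\be=d_l(\be)\Theta_\be(z_1)$ we get $\Tr_P(xz_\be)=d(\be)^2\tau(x)$ for
$x\in M$. With $c$ as in \eqref{amen}, put $\zeta=\sum c_\be d(\be)^{-1}z_\be$.
Then $\Tr_P(x\zeta^2)=\tau(x)$. For $\al\in\Irr$, formula \eqref{theta} gives
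\[
\sum_{i,k}\big\|[f_k(\xi_i),\zeta]\big\|_{2,\Tr_P}^2
=2d_r(\al)-2\delta(\al)\sum_{\be,\ga}N_{\al\be}^\ga c_\be c_\ga\ \to\ 0 .
\]
The vectors $\zeta$ commute with $P$, and
$\|[x,\zeta]\|_{2,\Tr_P}\le2\|x\|_2$. So they asymptotically commute with every
$x\in M$. A limit point of the states $\Tr_P(\,\cdot\,\zeta^2)$ is $M$-central
and extends $\tau$. It yields a conditional expectation of the injective algebra
$\la M,z_1\ra$ onto $M$.
\end{proof}

\begin{proposition}\label{atomic}
If $M$ is hyperfinite and $D$ is atomic, then $\cC$ is amenable and $\delta=1$.
\end{proposition}
\begin{proof}
Write $D=\bigoplus_qM_{n_q}(\mathbb C)$, with central projections $1_q$. Let
$t_q$ be the trace of a minimal projection under $1_q$, and put
$h=\sum(t_q/n_q)1_q$, so that $0\le h\le1$. If $(\phi_m)$ is an orthonormal basis
of the Hilbert space underlying a right $D$-module, then $(\phi_mh^{1/2})$ is a
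basis over $D$. Indeed, letting $y$ run through the normalized matrix units of
$D$, we have $\sum y^*hy=1$, and so
\[
\sum\nolimits_m\|L_{\phi_mh^{1/2}}^*g\|^2
=\sum\nolimits_y\|gy^*h^{1/2}\|^2=\|g\|^2 .
\]

Fix $\al\in\Irr$. Take an orthonormal basis $(\phi_m)$ of $G(\al)$ whose members
lie in subspaces $1_qG(\al)1_{q'}$; they are right bounded. By \eqref{norm},
$(\delta(\al)^{-1}\phi_m^\sharp)$ is an orthonormal basis of $G(\bar\al)$. Put
$\psi_m=h^{1/2}\phi_mh^{1/2}$. For $z\in Z(A)$ we get
\begin{equation}\label{two}
\sum_{m,i}\psi_m(\xi_i)z\psi_m(\xi_i)^*=h\Theta_\al(z),\qquad
\sum_{m,s}\psi_m(\eta_s)^*z\psi_m(\eta_s)=\delta(\al)^2h\Theta_{\bar\al}(z).
\end{equation}

Consider the bipartite graph whose edges are the pairs $(\be,\ga)$ with
$N_{\al\be}^\ga\neq0$. Its degrees are at most $d(\al)^2$, so its edge set is a
finite union of matchings. For a bounded function $F$ on the edges and an
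operator $x$ on $L^2M$, put
\[
x_F=\sum F(\be,\ga)\,z_\ga xz_\be .
\]
Considering one matching at a time, we see that $x\mapsto x_F$ is completely
bounded and $N$-bimodular. If $F=1$ and $x=\psi_m(\xi)$, then $x_F=x$. By
\eqref{theta} and \eqref{two},
\begin{align*}
X_F:=\sum_{m,i}\psi_m(\xi_i)_F\,\psi_m(\xi_i)^*
&=\delta(\al)\,h\sum_{\be,\ga}F(\be,\ga)N_{\al\be}^\ga\frac{d(\be)}{d(\ga)}z_\ga,\\
Y_F:=\sum_{m,s}\psi_m(\eta_s)^*\,\psi_m(\eta_s)_F
&=\delta(\al)\,h\sum_{\be,\ga}F(\be,\ga)N_{\al\be}^\ga\frac{d(\ga)}{d(\be)}z_\be .
\end{align*}

Let $\omega$ be an $M$-central state on $B(L^2M)$ extending $\tau$. Although it
need not be normal, it can be applied termwise to the sums over $m$. Indeed, by
the Cauchy--Schwarz inequality its value on the tail $m>K$ of $X_F$ is bounded
in modulus by a constant times
\[
\tau\Big(\sum\nolimits_{m>K,\,i}\psi_m(\xi_i)\psi_m(\xi_i)^*\Big)^{1/2},
\]
which tends to $0$. The same argument applies to $Y_F$. By
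Lemma~\ref{schur}(ii) there are scalars $a_m$ with
\[
\omega(\psi_m(\eta)^*\psi_m(\xi)_F)=\omega(\psi_m(\xi)_F\psi_m(\eta)^*)
=a_m\la\eta,\xi\ra .
\]
Hence $\omega(X_F)=d_r(\al)\sum a_m$ and $\omega(Y_F)=d_l(\al)\sum a_m$. For
$F=1$ we have $X_F=Y_F=d_r(\al)h$. So $d_r(\al)=d_l(\al)$, that is,
$\delta(\al)=1$. Consequently $\omega(X_F)=\omega(Y_F)$ for every $F$.

For a finitely supported probability measure $\nu$ on $\Irr$, put
\[
u_\al(\be,\ga)=N_{\al\be}^\ga\frac{d(\be)}{d(\ga)}\nu(\ga),\qquad
u'_\al(\be,\ga)=N_{\al\be}^\ga\frac{d(\ga)}{d(\be)}\nu(\be).
\]
Both functions have sum $d(\al)$. Let $\nu$ converge weak$^*$ to the state
$\omega(h\,\cdot\,)/\tau(h)$ of $\ell^\infty(\Irr)$. Then $u_\al-u'_\al\to0$
weakly in $\ell^1$, for every $\al$. By Day's convexity argument we can choose
$\nu$ so that $\|u_\al-u'_\al\|_1$ is as small as we wish for any finite set of
$\al$. For $c=\nu^{1/2}$,
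\[
2d(\al)-2\sum N_{\al\be}^\ga c_\be c_\ga
=\big\|\sqrt{u_\al}-\sqrt{u'_\al}\big\|_2^2\le\|u_\al-u'_\al\|_1 .
\]
This proves \eqref{amen}.
\end{proof}

\begin{remark}
If $D$ is finite dimensional, $h^{-1}$ is the Watatani index of $\tau|_D$. This
is the element which governs the square of the antipode in \cite{NV1}.
\end{remark}

We need Tomatsu's classification theorem \cite{T}, in the following form. Let
$\rho^1,\rho^2$ be centrally free unitary tensor functors from an amenable
category to the endomorphisms of an infinite factor $Q$, with standard left
inverses $\phi^1,\phi^2$. Suppose that for every object $H$ there are unitaries
$u_n\in Q$ with
\[
\|u_n(\psi\circ\phi^1_H)u_n^*-\psi\circ\phi^2_H\|\to0\qquad(\psi\in Q_*).
\]
Then $\rho^2$ is unitarily monoidally isomorphic to $\sigma\rho^1\sigma^{-1}$
for some approximately inner automorphism $\sigma$. The following consequence is
known; compare \cite[\S5]{T} and \cite[\S3]{HP}. We include the deduction because
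we need it without assuming $\delta=1$.

\begin{lemma}\label{unique}
Let $\cC$ be amenable. Two fully faithful unitary tensor functors
$\cC\to\Bim(\cR)$ with the same right dimensions differ, up to unitary monoidal
isomorphism, by an automorphism of $\cR$.
\end{lemma}
\begin{proof}
Regard them as functors $\rho^1,\rho^2$ to the endomorphisms of
$Q=\cR\otimes B(\ell^2)$. They are centrally free, since an irreducible centrally
trivial finite index endomorphism of $Q$ is an inner automorphism \cite{MT2}.

For irreducible $\al$, the endomorphisms $\rho^1_\al$ and $\rho^2_\al$ scale the
trace of $Q$ by the same number $t$. If $\psi\in Q_*$ has density $x$, then
$\psi\circ\phi^k_\al$ has density $t^{-1}\rho^k_\al(x)$. There are unitaries
$u_n$ conjugating $\rho^1_\al$ to $\rho^2_\al$ on the type I subfactors
$M_{2^n}(\mathbb C)\otimes B(\ell^2)$, whose trace class elements are dense in
$L^1Q$. This verifies Tomatsu's hypothesis for $\al$, and it passes to direct
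sums.

The resulting automorphism $\sigma$ preserves the trace. Up to an inner
automorphism it is therefore of the form $\sigma_0\otimes\id$.
\end{proof}

\begin{theorem}\label{classification}
Let $N$ and $\tilde N$ be type II$_1$ subfactors of $\cR$, of depth 2 and
arbitrary index. Suppose that $N'\cap\cR$ is atomic or, more generally, that the
category of $N\subset\cR$ is amenable. Then the following are equivalent.
\begin{enumerate}
\item[(i)] An automorphism of $\cR$ carries $N$ onto $\tilde N$.
\item[(ii)] $\gG(N\subset\cR)\cong\gG(\tilde N\subset\cR)$.
\item[(iii)] The canonical squares are isomorphic.
\item[(iv)] The systems are equivalent.
\end{enumerate}
Every ergodic system with $\cC$ amenable and $D$ injective comes from such a
subfactor. In particular, the conjugacy classes of depth 2 type II$_1$
subfactors of $\cR$ with atomic relative commutant are in bijection with the
equivalence classes of ergodic systems with $\cC$ amenable and $D$ atomic.
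\end{theorem}
\begin{proof}
In the atomic case $\cC$ is amenable by Proposition~\ref{atomic}. The
implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear, and
(iii)$\Rightarrow$(iv) is part of Theorem~\ref{square}.

Assume (iv). The factors $N$ and $\tilde N$ are hyperfinite, and the equivalence
$\Phi$ preserves $d_r=\delta d$. By Lemma~\ref{unique}, $\Phi$ is unitarily
monoidally isomorphic to the functor induced by an isomorphism
$\sigma:N\to\tilde N$. By the uniqueness in Theorem~\ref{reconstruction},
$\sigma$ extends to an automorphism of $\cR$.

Existence follows from Theorem~\ref{range} and Proposition~\ref{hyperfinite}.
\end{proof}

It is not enough to assume that the centre of $N'\cap\cR$ is atomic.

\begin{proposition}\label{counter}
There are two non-conjugate depth 2 subfactors of $\cR$ with isomorphic quantum
groupoids and with relative commutants isomorphic to $\ell^\infty\otimes\cR$.
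\end{proposition}
\begin{proof}
Let $\sigma$ be the Bernoulli shift of the free group $\mathbb F_2$ on
$N_0=\bigotimes_{\mathbb F_2}M_2(\mathbb C)$. Choose nonzero projections
$p_g\in\cR$, $g\in\mathbb F_2$, with sum $1$. Embed $N_0$ in $M=N_0\otimes\cR$ by
\[
\iota(x)=\sum\nolimits_g\sigma_g(x)\otimes p_g,
\]
and put $N=\iota(N_0)$. This is a case of Example~\ref{diagonal}, so
$N\subset M$ has depth 2. Since $\sigma$ is outer,
$N'\cap M=\bigoplus1\otimes p_g\cR p_g$.

Tensoring the inclusion with $\cR$ changes neither the relative commutants nor
the intertwiners and weights from which the quantum groupoid is built. So
$N\otimes\cR\subset M\otimes\cR$ has depth 2 and the same quantum groupoid. Here
the subfactor contains nontrivial central sequences of the ambient factor. We
show that this is not so for $N\subset M$.

Let $(\iota(x_n))$ be a central sequence of $M$. For $g\in\mathbb F_2$ choose a
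nonzero $v\in p_g\cR p_1$. Then
\[
[\iota(x_n),1\otimes v]=(\sigma_g(x_n)-x_n)\otimes v,
\]
so $\|\sigma_g(x_n)-x_n\|_2\to0$. The representation of $\mathbb F_2$ on
$L^2N_0\ominus\mathbb C$ is a multiple of the regular representation, and has no
almost invariant vectors. Hence $\|x_n-\tau(x_n)\|_2\to0$.
\end{proof}

\end{document}
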